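# Hurwitz spaces with two simple branch points

Claude

*Autonomous unpublished manuscript*

## Introduction

We fix a smooth connected projective complex curve $Y$ of genus $g\ge1$ and an integer $d\ge2$. Let $S=\{s_1,\dots,s_r\}$ be a finite subset of $Y$, possibly empty, and let $\mu=(\mu_1,\dots,\mu_r)$ be any partitions of $d$. Let $H(Y,S,\mu,n)$ be the Hurwitz space of coverings $X\to Y$ of degree $d$ which have monodromy group $S_d$, ramification indices $\mu_j$ over $s_j$, and exactly $n$ further branch points, all simple. The problem of deciding when such a space is irreducible goes back, for the projective line, to Clebsch and Hurwitz.

Our main result is Theorem 3.3. It says that *for every $n\ge2$ the space $H(Y,S,\mu,n)$ is non-empty and irreducible, provided that the total ramification is even*. No other condition is imposed on $d$, $r$ or $\mu$. (For $S=\emptyset$, irreducibility is proved in [GHS] for $n\ge2d$ and in [Ka] for $n\ge\max(2,2d-4)$. That case also falls under the topological classification of simple coverings by Gabai and Kazez [GK], which followed [BE] and which we do not use. For one special fibre, Kanev [Ka] proves irreducibility when $n\ge2d-2$; see also [V]. Several special fibres are treated in [KK]. For arbitrary special fibres, all the earlier bounds known to us grow with $d$.) In Theorem 3.5 we drop the condition on the monodromy group and list all components, again for every $n\ge2$. Without simple branch points irreducibility fails, even if $S$ is allowed to move; see 3.4. We do not settle the case $n=1$.

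The main ingredient is Proposition 1.2, on the solutions of a quadratic equation in $S_d$. Its proof occupies Sections 1 and 2. We first make the inverse image of a non-separating loop connected, a step which has a counterpart in [BE], [GK]. We then bring the two transpositions to a standard form, using a theorem of Muzychuk on Schur rings. What remains is a statement about cyclic orders, Lemma 2.2.

## Contents

1. An equation in the symmetric group.
2. Normal solutions.
3. Hurwitz spaces.

## 1. An equation in the symmetric group

**1.1.** Let $S_d$ be the symmetric group of a set $\Omega$ with $d$ elements. Permutations are composed from right to left. We write $\nu(\pi)$ for the number of cycles of $\pi$, fixed points included, and call $\pi$ *long* if $\nu(\pi)=1$. The following fact is used constantly.

(a) *Multiplying $\pi$ on either side by a transposition $(x,y)$ merges the cycles through $x$ and $y$ if these are distinct, and splits their common cycle in two otherwise. The other cycles do not change.*

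In Sections 1 and 2 we fix $\gamma_1,\dots,\gamma_r\in S_d$ whose product is even. Consider the cyclic word
$$W=a^{-1}\,b\,a\,b^{-1}\,V,\qquad V=\prod_{i=2}^g(a_i^{-1}b_ia_ib_i^{-1})\prod_{j=1}^r(h_j\gamma_jh_j^{-1}).$$
Here $a,b,a_i,b_i,h_j$ are variables and the $\gamma_j$ are constants. A *gap* is the place between two cyclically consecutive letters. The gap before $a^{-1}$ is called gap $0$. The gaps after $a^{-1},b,a,b^{-1}$ are called gaps $1,2,3,4$. (Gaps $4$ and $0$ coincide if $V$ is empty.)

A *solution* consists of values in $S_d$ for the variables, together with two transpositions inserted in gaps, such that the product of all entries is $1$. Transpositions in the same gap are ordered. We use the same symbol for a letter and for its value, and we put $\sigma_j=h_j\gamma_jh_j^{-1}$.

There are two kinds of *moves* on solutions.

*Slide.* Let $t$ be an inserted transposition and let $y$ be the next entry, which may be a letter or a transposition. Replace $t,\,y$ by $y,\,y^{-1}ty$. The inverse operation is also a slide.

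*Crossing.* Let $y$ be a letter which is a variable or the inverse of one, and let the transposition $t$ stand immediately to its left. Remove $t$, change the value of $y$ to $ty$, and insert $t$ immediately to the right of the letter $y^{-1}$. The inverse operation is also a crossing. In it, a transposition standing immediately to the right of a letter is multiplied into that letter and reappears immediately to the left of the inverse letter.

Two solutions are *equivalent* if they are joined by a sequence of moves.

The *group* of a solution is generated by $a,b$, the $a_i,b_i,\sigma_j$, and the inserted transpositions. Here a transposition $t$ in a gap next to $\gamma_j$ is counted as $h_jth_j^{-1}$. Moves do not change this group.

**Proposition 1.2.** *Solutions with group $S_d$ exist, and any two of them are equivalent.*

We reach the end of the proof in 2.7.

**1.3.** We record three elementary properties of the moves.

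(a) *A transposition can be brought to either end of its gap without changing its value.*

For this it suffices to slide the other transposition across it.

If $y$ is a variable or the inverse of one, we say that the gap to the left of $y$ is *linked* to the gap to the right of $y^{-1}$. A crossing carries a transposition, unchanged, along a link. Inspection of $W$ gives:

(b) *The links of the variables other than $a$ divide the gaps into the following connected sets: $\{2,3\}$; for each $j$, the two gaps next to $\gamma_j$; and the set of all remaining gaps. The variable $a$ links $1$ with $2$, and $0$ with $3$.*

The next statement is a form of a well-known device; compare [Mo], [Ka].

(c) *Suppose that both transpositions of a solution lie in gap $2$ and are equal to $t$. Let $h$ lie in the group generated by $a,b$ and the $a_i,b_i,\sigma_j$. Replacing both transpositions by $hth^{-1}$ gives an equivalent solution.*

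Indeed, the pair $t,t$ can slide across a letter, or pass along a link, without changing any variable. Keep the values of the variables fixed. Let $T_i$ be the set of transpositions $u$ such that the pair $u,u$ in gap $i$ gives a solution in our equivalence class. Linked gaps have the same set $T_i$. The sets on the two sides of a letter are conjugate under that letter. By (b), the set $T_2$ is therefore stable under conjugation by $a,b,a_i,b_i,\sigma_j$.

**1.4.** In this subsection we also allow the first and third letters of $W$ to be replaced by two arbitrary constants, and we allow solutions with only one transposition.

Let $\xi$ be a solution, and let $A,B$ be the values of the first and third letters in $\xi$. Declare all slides to be *permitted*, as well as all crossings of variables other than $a$. Some specified crossings of $a^{\pm1}$ may be permitted too. Let $\mathcal R$ be the set of solutions reached from $\xi$ by permitted moves. Let $K_i$ be the group generated by all transpositions which occur in gap $i$ in members of $\mathcal R$.

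By 1.3(a), gaps linked by a variable other than $a$ have the same group $K_i$. By 1.3(b) we may therefore put
$$K=K_0=K_1=K_4,\qquad K'=K_2=K_3.$$

**Lemma 1.5.** *Give all letters their values in $\xi$. Then $K\ne\{1\}$ and $K=bK'b^{-1}$. The group $K$ is normalized by $A$ and by the $a_i,b_i,\sigma_j$. The group $K'$ is normalized by $B$. The transpositions of $\xi$, counted as in 1.1, lie in $K\cup K'$.*

Let $y$ be a letter with left gap $i$, right gap $j$, and value $\eta$ in $\xi$. In view of 1.3(b), all the assertions follow from

(a) $K_i=\eta K_j\eta^{-1}$.

Put $M=K_i\cap\eta K_j\eta^{-1}$ and let $m\in M$. We first note:

(b) *If a member of $\mathcal R$ has $t$ in gap $i$ and gives $y$ the value $m\eta$ or $tm\eta$, then $t\in M$. If it has $t$ in gap $j$ and gives $y$ the value $m\eta$ or $m\eta t$, then $\eta t\eta^{-1}\in M$.*

In the first case, sliding $t$ across $y$ shows that $(m\eta)^{-1}t(m\eta)\in K_j$. Since $m\in\eta K_j\eta^{-1}$, we get $t\in\eta K_j\eta^{-1}$. Also $t\in K_i$ by definition. In the second case, sliding shows that $(m\eta)t(m\eta)^{-1}\in K_i$. Hence $\eta t\eta^{-1}\in K_i$, while $t\in K_j$ by definition.

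A move which changes $y$ multiplies it on the left or on the right by a transposition. This transposition stands on that side of $y$ either just before or just after the move. By (b) and induction on the number of moves, the value of $y$ lies in $M\eta$ in every member of $\mathcal R$. Applying (b) again gives $K_i\subset M$ and $\eta K_j\eta^{-1}\subset M$, which is (a). ∎

**Lemma 1.6.** *Every solution with group $S_d$ is equivalent to one in which $a$ is long.*

In the given equivalence class, choose a solution $\xi$ and a cycle $\Delta$ of $a$ with $|\Delta|$ as large as possible. We apply 1.4 to $\xi$, permitting exactly those crossings of $a^{\pm1}$ whose transposition fixes $\Delta$ pointwise. Then $\Delta$ is a cycle of $a$ in every member of $\mathcal R$.

A transposition in gap $1$ or $2$ of a member of $\mathcal R$ cannot move exactly one point of $\Delta$. If it did, a crossing of $a^{\pm1}$ would produce a longer cycle. Thus
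$$K=K_{\rm in}\times K_{\rm out},\qquad K'=K'_{\rm in}\times K'_{\rm out},$$
where the first factors are generated by transpositions of $\Delta$ and the second by transpositions of $\Omega-\Delta$.

The transpositions of $\Omega-\Delta$ pass between gaps $1$ and $2$ by permitted moves, so $K_{\rm out}=K'_{\rm out}$. Since $K$ and $K'$ are conjugate, $K_{\rm in}$ and $K'_{\rm in}$ have the same order.

A group generated by transpositions is the product of the symmetric groups of its orbits. By Lemma 1.5, $a$ permutes the orbits of $K_{\rm in}$ on $\Delta$. They are therefore the orbits of the subgroup of some order $s$ in the cyclic group $\langle a|_\Delta\rangle$, and
$$|K_{\rm in}|=(s!)^{|\Delta|/s}.$$
This expression is strictly increasing in $s$. The same description applies to $K'_{\rm in}$. Hence $K_{\rm in}=K'_{\rm in}$, and so $K=K'$.

Lemma 1.5 now shows that $K$ is normalized by the group of $\xi$, which is $S_d$. As $K$ contains a transposition, $K=S_d$. But $K$ preserves $\Delta$, so $\Delta=\Omega$. ∎

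**Lemma 1.7.** *Let $\Omega=\mathbf Z/d$ and let $G\subset S_d$ be a subgroup containing $x\mapsto x+1$. Let $t$ be a transposition whose $G$-conjugates generate $S_d$. Then one of these conjugates is of the form $(x,y)$ with $x-y$ invertible in $\mathbf Z/d$.*

A *Schur ring* over $\mathbf Z/d$ is a vector space of functions $\mathbf Z/d\to\mathbf Q$ with the following properties. It contains the constants and the characteristic function of $\{0\}$. It is closed under convolution, under pointwise product and under $\varphi(x)\mapsto\varphi(-x)$. It is called *rational* if each of its functions is invariant under multiplication of the argument by units of $\mathbf Z/d$. We use three known results.

(a) *The functions $\varphi$ with $\varphi(hx-hy)=\varphi(x-y)$ for all $h\in G$ and $x,y\in\Omega$ form a Schur ring $\mathcal A$* (Schur; see [Wi, 24.1]).

(b) *A Schur ring over $\mathbf Z/d$ is stable under $\varphi(x)\mapsto\varphi(mx)$ for every unit $m$* (Schur; see [Wi, 23.9]).

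(c) *A rational Schur ring over $\mathbf Z/d$ is spanned by characteristic functions of subgroups* (Muzychuk [Mu]).

The functions in $\mathcal A$ which are invariant under all units form a rational Schur ring $\mathcal A_0$. Let $D$ be the set of differences $\pm(x-y)$, where $(x,y)$ runs over the $G$-conjugates of $t$. Its characteristic function lies in $\mathcal A$. Let $D^*$ be the union of the sets $mD$, with $m$ a unit. By (b) and closure under pointwise product, the characteristic function of $D^*$ lies in $\mathcal A_0$.

Let $L$ be a proper subgroup whose characteristic function lies in $\mathcal A$. If $L$ met $D$, it would contain $D$. All $G$-conjugates of $t$ would then preserve $L$, contrary to the hypothesis. So $L$ is disjoint from $D$, and also $1\notin L$.

By (c), every function in $\mathcal A_0$ thus takes the same value at $1$ as at the elements of $D$. Hence $1\in D^*$. ∎

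**Lemma 1.8.** *Every solution with group $S_d$ is equivalent to one in which $a$ is long and both transpositions lie in gap $2$ and are equal to $(z,a(z))$, for some $z\in\Omega$.*

Consider the solutions in the given class in which $a$ is long and both transpositions lie in gap $2$, in the order $t_1,t_2$. Such solutions exist by Lemma 1.6. Define the *length* of a transposition to be the least $l\ge1$ for which it has the form $(x,a^l(x))$. Let $k$ be the least length of $t_1$ or $t_2$ in any of these solutions.

We shall use the following composite move.

(a) *Put $e=t_2a$. We can replace $t_1$ by $et_1e^{-1}$ without changing $a$ or $t_2$.*

To do so, let $t_1$ cross $b$ into gap $3$, and then slide it to the left across $a$ and $t_2$.

By 1.3(a) we can choose a solution in which $t_2$ has length $k$. Identify $\Omega$ with $\mathbf Z/d$ so that $a(x)=x+1$ and $t_2=(0,k)$. The cycles of $e=t_2a$ are
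$$I=\{0,\dots,k-1\},\qquad J=\{k,\dots,d-1\}.$$

Regard $a^{-1}$ and $e$ as constants, and apply 1.4 to the word $a^{-1}b\,e\,b^{-1}V$ with the single transposition $t_1$. A move for this word is a sequence of moves for $W$ which keeps $a$ and $t_2$ unchanged.

By Lemma 1.5, the non-trivial group $K$ is normalized by a long permutation, so it has no fixed point. Its conjugate $K'=K_2$ has no fixed point either. We can therefore arrange that $t_1=(0,y)$ for some $y$. The minimality of $k$ forces $y\in J$. By repeating (a) we arrange that $t_1=(x,k)$ with $x\in I$. Minimality now forces $x=0$. We have obtained:

(b) *The class contains a solution in which $a$ is long and $t_1=t_2=t$ has length $k$.*

It remains to see that $k=1$. Let $G$ be the group generated by $a,b$ and the $a_i,b_i,\sigma_j$ in the solution (b). Since $G$ and $t$ generate $S_d$, the $G$-conjugates of $t$ generate a normal subgroup of $S_d$, hence all of $S_d$.

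By Lemma 1.7 and 1.3(c), we can pass to a solution in which $t_1=t_2$ has a length $l$ prime to $d$. After translating the labels, $t_1=t_2=(0,l)$. The points $0$ and $l$ lie in the two cycles of $t_2a$, whose lengths $l$ and $d-l$ are coprime. Some power of $t_2a$ thus sends $0$ to $l-1$ and fixes $l$. By (a) we can replace $t_1$ by $(l-1,l)$, which has length $1$. ∎

## 2. Normal solutions

**2.1.** Let $c$ be a permutation of a finite set $E$ and let $z\in E$. We write $c_z$ for the permutation obtained by removing $z$ from its cycle and making it a fixed point. Thus $c_z=(z,c(z))\,c$ if $c(z)\ne z$. Conversely, if $e$ fixes $z$ and $y\ne z$, then $(z,y)e$ is obtained from $e$ by inserting $z$ just before $y$.

We identify permutations of $E-\{z\}$ with permutations of $E$ which fix $z$.

(a) *Assume that $\pi(z)\ne z$ and $e(z)=z$. Then $e\pi$ has as many cycles on $E$ as $e\pi_z$ has on $E-\{z\}$.*

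Indeed, $e\pi$ does not fix $z$, and $e\pi_z=(e\pi)_z$.

Two long permutations $c,c'$ of $E$ are called *neighbours* if $c_z=c'_z$ for some $z$. In other words, the two cyclic orders differ only in the position of one point.

Let $\pi$ be a permutation of $E$ and let $k\ge1$ satisfy $\operatorname{sgn}\pi=(-1)^{k-1}$. We denote by $\mathcal C_E(\pi,k)$ the set of long permutations $c$ of $E$ with $\nu(c\pi)\le k$. For any long $c$ we have $\nu(c\pi)\equiv k\pmod2$.

**Lemma 2.2.** (a) *The set $\mathcal C_E(\pi,k)$ is non-empty.*

(b) *If $k\ge2$ or $\pi=1$, any two elements of $\mathcal C_E(\pi,k)$ are joined by a chain of neighbours in $\mathcal C_E(\pi,k)$.*

(For $k=1$, part (a) is the classical fact that an even permutation is a product of two long ones; see [Hu].)

We use induction on $|E|$. If $\pi=1$, the set consists of all long permutations, and both statements are clear. Otherwise choose $z$ with $\pi(z)\ne z$ and put
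$$\mathcal C=\mathcal C_E(\pi,k),\qquad \mathcal C'=\mathcal C_{E-\{z\}}(\pi_z,k+1).$$
By 2.1(a), a long permutation $e$ of $E-\{z\}$ lies in $\mathcal C'$ exactly when $\nu(e\pi)\le k+1$. Hence $c\mapsto c_z$ maps $\mathcal C$ to $\mathcal C'$. For $e\in\mathcal C'$, 1.1(a) and parity give:

(c) *Either $\nu(e\pi)\le k-1$, and then $(z,y)e\in\mathcal C$ for every $y\ne z$; or $\nu(e\pi)=k+1$, and then $(z,y)e\in\mathcal C$ for every $y$ outside the cycle of $e\pi$ through $z$.*

Since $\mathcal C'$ is non-empty by induction, (a) follows.

Now let $k\ge2$. Elements of $\mathcal C$ with the same image in $\mathcal C'$ are neighbours, and (b) holds for $\mathcal C'$ by induction. So it suffices to lift two distinct neighbours $e,e'\in\mathcal C'$ to neighbours in $\mathcal C$.

Choose $w\neq z$ with $e_w=e'_w$, and put $v=e(w)$, $v'=e'(w)$. The points $z,w,v,v'$ are distinct, and
$$e'\pi=(w,v')(w,v)\,e\pi.$$
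For any $y\notin\{z,w\}$, the permutations $(z,y)e$ and $(z,y)e'$ agree after removal of $w$. We have to choose $y$ so that both lie in $\mathcal C$.

If both $\nu(e\pi)$ and $\nu(e'\pi)$ are at most $k-1$, take $y=v$.

If exactly one of them is $k+1$, the corresponding permutation has at least two cycles not containing $z$. Take a point $y\ne w$ in one of these.

Suppose that both are $k+1$. Then $\{w,v,v'\}$ meets at most two cycles of $e\pi$, since otherwise $e'\pi$ would have $k-1$ cycles. Let $U$ be the union of the cycles which it meets. This set is stable under both $e\pi$ and $e'\pi$, and $U\ne E$ because $k+1\ge3$. If $z\in U$, take any $y\notin U$. If $z\notin U$, take $y=v$. In each case (c) applies to both $e$ and $e'$. ∎

**2.3.** In 2.3–2.6 we fix the values of the variables which occur in $V$. We put $\theta=V^{-1}$, an even permutation.

We write $(a;u,b,t)$ for a solution which has the transposition $u$ in gap $1$ and the transposition $t$ in gap $2$. Its equation is
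$$u\cdot b(ta)b^{-1}=a\theta.$$
Such a solution is *normal* if $a$ has cycle type $(d-1,1)$ and $ta$ is long. In that case $a$ and $t$ generate $S_d$, and $\nu(a\theta)=2$.

Let $\mathcal N$ be the set of permutations $a$ of cycle type $(d-1,1)$ with $\nu(a\theta)=2$.

Let $c$ be long, let $z\in\Omega$, and put $t_z=(z,c(z))$. Then $c_z=t_zc$. A single crossing of $a^{\pm1}$ gives each of the following.

(a) *A solution with $a=c$ and with $t_z,u$ in gap $1$, in this order, is equivalent to the normal solution $(c_z;u,b,t_z)$.*

(b) *A solution with $a=c$ and with $t_z,t_z$ in gap $2$ is equivalent to the normal solution $(c_z;t_z,b,t_z)$.*

**Lemma 2.4.** *Let $a\in\mathcal N$. Normal solutions with this value of $a$ exist, and they all lie in one equivalence class, which we denote by $[a]$.*

Let $z$ be a fixed point of $a$, and put $e=a\theta$. A normal solution $(a;u,b,t)$ is given by three independent choices:

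- a point $y\ne z$, with $t=(z,y)$;
- points $x_1,x_2$, one in each cycle of $e$, with $u=(x_1,x_2)$;
- the point $b(z)$, which determines $b$, since $b$ conjugates the long permutation $ta$ to the long permutation $ue$.

Let $t$ cross $b$ and then slide it to the left across $a$. This gives $(a;u,bt,ata^{-1})$. It keeps $u$, replaces $y$ by $a(y)$, and replaces $b(z)$ by
$$bt(z)=b\,ta(z)=ue(b(z)).$$
Thus $y$ moves along a cycle of length $d-1$ and $b(z)$ along a cycle of length $d$. These lengths are coprime, so repetition of this move is transitive on the pairs $(y,b(z))$. The equivalence class therefore depends only on $u$.

Suppose that $e(x_1)\ne x_1$, and choose $b(z)=x_1$. Then
$$v:=btb^{-1}=(x_1,ue(x_1))=(x_1,e(x_1)).$$
Slide $t$ to the left across $b$ and $u$, and then slide $u$ to the right across $b$. The result is $(a;uvu,b,b^{-1}ub)$. It is normal, because $b^{-1}ub$ moves $z$. Moreover $uvu=(e(x_1),x_2)$.

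So $x_1$ can be moved along its cycle without changing $x_2$ or the class. By symmetry the same is true of $x_2$. Hence the class does not depend on $u$. ∎

**Lemma 2.5.** *Let $c$ be long and let $z,w\in\Omega$ be such that $c_z,c_w\in\mathcal N$. Then $[c_z]=[c_w]$.*

By 1.1(a), $\nu(c\theta)$ is $1$ or $3$.

Suppose that it is $1$. Choose $b$ with $bcb^{-1}=c\theta$. For any $x\in\Omega$ we get a solution by taking $a=c$ and placing $t_x,t_x$ in gap $2$. The $t_x$ are conjugate under powers of $c$, so these solutions are equivalent by 1.3(c). The assertion follows from 2.3(b).

Suppose that it is $3$. Then $c_x\in\mathcal N$ exactly when $t_x$ joins two distinct cycles of $c\theta$.

Assume first that $t_z$ and $t_w$ join different pairs of cycles. Then $t_wt_zc\theta$ is long, so it equals $bcb^{-1}$ for some $b$. Taking $a=c$ and placing $t_z,t_w$ in gap $1$, we get a solution. By 2.3(a) it lies in $[c_z]$. After sliding $t_z$ across $t_w$, we see in the same way that it lies in $[c_w]$.

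Assume next that $t_z$ and $t_w$ join the same pair of cycles. Since $c$ is long, the third cycle contains a point $x$ such that $c(x)$ lies outside it. The preceding case gives $[c_z]=[c_x]=[c_w]$. ∎

**Lemma 2.6.** *The set $\mathcal N$ is non-empty, and $[a]$ does not depend on $a\in\mathcal N$.*

By Lemma 2.2(a) there is a long $c$ such that $c\theta$ is long. Every $c_z$ then lies in $\mathcal N$.

Suppose that $\theta=1$. Then $\mathcal N$ consists of all $c_z$ with $c$ long. By Lemma 2.5, $[c_z]$ depends only on $c$. This class is the same for two neighbours, so it is constant by Lemma 2.2(b).

Suppose that $\theta\ne1$, and fix $z$ with $\theta(z)\ne z$.

We first reduce to elements of $\mathcal N$ which fix $z$. Let $a\in\mathcal N$ have the fixed point $w$. Choose $y$ in the cycle of $a\theta$ which does not contain $w$, and put $c=(w,y)a$. Both $c$ and $c\theta$ are long, and $c_w=a$. Lemma 2.5 gives $[a]=[c_z]$.

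By 2.1(a), the elements of $\mathcal N$ which fix $z$ form the set $\mathcal C_{\Omega-\{z\}}(\theta_z,2)$. By Lemma 2.2(b), it is enough to compare two distinct neighbours $a,a'$ in this set.

Choose $w\ne z$ with $a_w=a'_w$, and call this permutation $f$. Then $\nu(f\theta)$ is $1$ or $3$. There is a point $y\notin\{z,w\}$ such that $\nu((z,y)f\theta)=2$. Indeed, in the first case any such $y$ will do. In the second case two cycles of $f\theta$ avoid $z$, and we take $y\ne w$ in one of them.

The permutation $a''=(z,y)f$ lies in $\mathcal N$. The long permutation $c=(z,y)a$ satisfies $c_z=a$ and $c_w=a''$, so $[a]=[a'']$ by Lemma 2.5. Likewise $[a']=[a'']$. ∎

**2.7.** We now prove Proposition 1.2. By Lemma 1.8 and 2.3(b), every solution with group $S_d$ is equivalent to a normal one. By Lemmas 2.4 and 2.6, for each choice $\omega$ of values of the variables in $V$, normal solutions exist and lie in a single class. They have group $S_d$. We must show that this class does not depend on $\omega$.

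Transpositions generate $S_d$. So it suffices to compare $\omega$ with a choice $\omega'$ obtained by replacing the value of one variable $x$ by $sx$, where $s$ is a transposition.

Give the variables of $V$ the values $\omega$, and insert $s$ immediately to the left of the letter $x$. Write the resulting product as $\pi^{-1}$. The permutation $\pi$ is odd, so we can choose $z$ with $\pi(z)\ne z$.

By Lemma 2.2(a) there is an element $a\in\mathcal C_{\Omega-\{z\}}(\pi_z,1)$. By 2.1(a), $a\pi$ is long. Let $t$ be a transposition which moves $z$. Then $ta$ is long, so there is $b$ with $b(ta)b^{-1}=a\pi$. Placing $t$ in gap $2$, we obtain a solution $\xi$ with values $\omega$.

Letting $s$ cross $x$ turns $\xi$ into a solution $\xi'$ with values $\omega'$. In both $\xi$ and $\xi'$, slide $s$ to the left until it reaches gap $1$. This changes neither the variables nor $t$. It produces two equivalent normal solutions, one with values $\omega$ and the other with values $\omega'$. ∎

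## 3. Hurwitz spaces

**3.1.** Let $S$, $\mu$ and $n$ be as in the Introduction. A *covering* is a finite morphism $f:X\to Y$ from a smooth projective curve, taken up to isomorphism over $Y$. A branch point is *simple* if its local monodromy is a transposition.

Let $U_n$ be the variety of $n$-element subsets of $Y-S$. It is smooth and connected. Sending $f$ to its set of branch points outside $S$ makes $H(Y,S,\mu,n)$ a finite unramified covering of $U_n$, possibly empty. Thus $H(Y,S,\mu,n)$ is a smooth variety, and its irreducible components are its connected components.

We write $\ell(\mu_j)$ for the number of parts of $\mu_j$. By the Riemann–Hurwitz formula, the space is empty unless

(a) *$n+\sum_j(d-\ell(\mu_j))$ is even.*

**3.2.** Assume that $n=2$ and that 3.1(a) holds. Choose $\gamma_j\in S_d$ of cycle type $\mu_j$. The product of the $\gamma_j$ is even, so Sections 1 and 2 apply.

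Remove from $Y$ small open discs around the $s_j$, with disjoint closures. Choose a point $y_j$ on the $j$-th boundary circle and an interior point $y_0$. Cut the surface along $2g$ standard loops at $y_0$ and along arcs from the $y_j$ to $y_0$. We obtain a polygon $\Pi$ whose sides spell the word $W$, paths being composed from right to left. The letter $\gamma_j$ labels the $j$-th circle. The gaps of $W$ correspond to the corners of $\Pi$.

Let $f\in H(Y,S,\mu,2)$ have its two simple branch points outside $S$ in the interior of $\Pi$. Identify the fibres over $y_0,\dots,y_r$ with $\Omega$ in such a way that the monodromy along the $j$-th circle is $\gamma_j$. Join each of the two branch points to a corner by a simple arc in $\Pi$, called its *tail*. The two tails are to be disjoint, except possibly at a common corner.

Attach to each side its monodromy. Attach to each tail the monodromy of the loop which follows it around its branch point. Cutting $\Pi$ along the tails leaves a disc with no branch point in its interior, so these permutations form a solution. The group of this solution is the monodromy group of $f$.

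Conversely, take a solution with group $S_d$. Choose two interior points of $\Pi$, with tails ending at the corners prescribed by the solution and in the prescribed order. By Riemann's existence theorem, the solution comes from a unique covering with these branch points. Any two choices of points and tails are isotopic in $\Pi$. The solution therefore determines a component of $H(Y,S,\mu,2)$. Every component is obtained in this way, since every component maps onto $U_2$.

(a) *Equivalent solutions determine the same component.*

A slide leaves the covering unchanged. It only redraws a tail, along the adjacent side or around the other tail.

For a crossing, first pull the branch point along its tail until it is close to the corner. Then carry it across the adjacent side, staying close to the vertex. It arrives in the linked corner, with the same transposition. The monodromy of the side which was crossed is multiplied by this transposition at the end concerned. Nothing else changes. So a crossing is realized by a path in $H(Y,S,\mu,2)$, and (a) follows.

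**Theorem 3.3.** *Let $Y$ have genus $g\ge1$, and let $d\ge2$, $S$ and $\mu$ be arbitrary. If $n\ge2$ and 3.1(a) holds, then $H(Y,S,\mu,n)$ is non-empty and irreducible.*

For $n=2$, combine 3.2 with Proposition 1.2.

For $n>2$, enlarge $S$ to a set $S'$ by adding $n-2$ points. Extend $\mu$ to $\mu'$ by assigning the partition $(2,1^{d-2})$ to each new point. The non-empty connected space $H(Y,S',\mu',2)$ is a subspace of $H(Y,S,\mu,n)$. It contains a whole fibre of the map to $U_n$, so it meets every component. ∎

**3.4.** We may also let all the branch points move. Fix a list of non-trivial ramification types with even total ramification, at least two of which are simple.

(a) *The coverings of $Y$ with monodromy group $S_d$ and with these ramification types, at arbitrary branch points, form an irreducible space.*

Indeed, this space is a finite unramified covering of a connected configuration space. By Theorem 3.3, one of its fibres lies in a single component.

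A path of branch points extends to an isotopy of $Y$. Hence (a) has the following topological form.

(b) *For any two such coverings $f:X\to Y$ and $f':X'\to Y$ there are homeomorphisms $\phi:X\to X'$ and $\psi:Y\to Y$, with $\psi$ isotopic to the identity, such that $f'\phi=\psi f$.*

Statement (a) is false without simple branch points. Let $Y$ be an elliptic curve, let $d=3$, and take one totally ramified branch point. There are $18$ non-commuting ordered pairs in $S_3$, so there are three coverings with a given branch point, each with group $S_3$. The translations of $Y$ show that the Hurwitz space is a disjoint union of three copies of $Y$.

Finally we allow any transitive monodromy group. Let $n\ge2$. Let $H_{d,n}(Y,S)$ be the space of connected coverings of degree $d$ with exactly $n$ branch points outside $S$, all simple, and with arbitrary ramification over $S$.

For such a covering $f$, let $N$ be the normal closure of the $n$ transpositions in the monodromy group. The orbits of $N$ form a system of blocks of some size $e\ge2$, and $N$ is the product of their symmetric groups. These blocks define a factorization
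$$X\to Y_1\xrightarrow{\,p\,}Y,$$
in which $p$ is unramified outside $S$ and $X\to Y_1$ has monodromy group $S_e$. For $y\in p^{-1}(S)$, let $\lambda_y$ be the partition of $e$ given by the ramification of $X\to Y_1$ over $y$. The *type* of $f$ is the isomorphism class of the pair $(p,\lambda)$, where $\lambda=(\lambda_y)$. It is locally constant on $H_{d,n}(Y,S)$.

**Theorem 3.5.** *Let $g\ge1$ and $n\ge2$. The type defines a bijection between the irreducible components of $H_{d,n}(Y,S)$ and the isomorphism classes of pairs $(p,\lambda)$ such that:*

(i) *$p:Y_1\to Y$ is a connected covering, unramified outside $S$, of degree $d/e$ for some divisor $e\ge2$ of $d$;*

(ii) *$\lambda=(\lambda_y)_{y\in p^{-1}(S)}$ is a family of partitions of $e$ for which $n+\sum_y(e-\ell(\lambda_y))$ is even.*

The type of any covering satisfies (i) and (ii). It remains to show that the coverings of a given type $(p,\lambda)$ form a non-empty connected set.

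The curve $Y_1$ has genus at least $1$. By Theorem 3.3 in degree $e$, the space $H(Y_1,p^{-1}(S),\lambda,n)$ is non-empty and irreducible. Let $Z$ be its open subset where the $n$ branch points outside $p^{-1}(S)$ have distinct images in $Y$. Then $Z$ is non-empty and connected, and composition with $p$ maps it continuously to $H_{d,n}(Y,S)$.

For a covering in the image, $N$ preserves each fibre of $X\to Y_1$. It is transitive on each of them, because the conjugates of a transposition generate $S_e$. So this covering has type $(p,\lambda)$. Conversely, every covering of type $(p,\lambda)$ lies in the image of $Z$, by the definition of the type. ∎
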